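# A Short Proof of the Rationality Criterion for Real Fano Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the criterion of Fanelli and Mangolte for the rationality of smooth real Fano threefolds, and we remove the hypothesis of geometric rationality.

## 1. Introduction

Let $X$ be a smooth real projective variety. One would like to know how far the topology of $X(\mathbb R)$ determines the birational type of $X$. The number of connected components of $X(\mathbb R)$ is a birational invariant, so a rational variety has nonempty connected real locus. Comessatti [Co12] proved the converse for geometrically rational surfaces. It fails for threefolds [BW20, HT21].

Fanelli and Mangolte [FM25] found that the converse holds for geometrically rational Fano threefolds if connectedness is required throughout the deformation class. We prove their theorem in the following form.

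**Theorem** (= Theorem 4.2). *Let $X$ be a smooth real Fano threefold with a real point. Suppose that no real form of a complex deformation of $X_{\mathbb C}$ has disconnected real locus. Then $X$ is rational.*

The proof in [FM25] establishes rationality family by family, using Matsuki's description of the Mori cones [Mat95]. Its disconnected examples come from real K3 surfaces, the isotopy classification of intersections of quadrics, smoothings of nodal Fano threefolds and other constructions. Fifteen families are discarded by irrationality theorems over $\mathbb C$.

We use none of these tools. Write $m=\rho(X_{\mathbb C})$ and $h=h^{1,2}(X_{\mathbb C})$. For $m\ge3$, the case analysis is replaced by one induction on threefolds with $m+3h\le6$. Such a threefold is either the blow-up of a smaller one, or a $\mathbb P^1$-bundle, or birational to a quadric, or of real Picard rank one. All the disconnected examples come from two elementary perturbation lemmas. These examples also correct the treatment of families №3.9 and №4.2 in [FM25]; see Remark 4.4.

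Two inputs are shared with [FM25]: the complex classification, and the theorems of Kuznetsov and Prokhorov in real Picard rank one. The induction adapts to $\mathbb R$ the reduction of Mori and Mukai to primitive threefolds [MM83], and Proposition 3.4 follows their construction of a conic bundle. Over $\mathbb C$, this reduction is used to prove rationality when $h=0$ in [SI26, Lemma A.1]. The argument for family №1.9 is taken from [FM25], and the descent argument for $m=2$ from [ACKM24, FM25].

Section 2 constructs the disconnected examples. Section 3 studies minimal and primitive real Fano threefolds. The criterion is proved in Section 4, and Section 5 tabulates the exceptional families.

Real varieties are projective and geometrically integral, except that the centre of a blow-up may be geometrically disconnected. *Rational* means rational over $\mathbb R$, and $\rho(X)$ is the real Picard rank. The real points of a smooth real variety are Zariski dense as soon as one exists.

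For the 105 deformation families, their descriptions and their Hodge numbers, we use the tables of [MM81, MM03] and [IP99, Chapter 12], with the numbering №$m.n$ of [Bel]. We write $Q$ for a smooth quadric threefold and $V_d$ for a del Pezzo threefold of degree $d$.

## 2. Families with disconnected real loci

**Definition 2.1.** The following 33 families are called *exceptional*:

- №1.$n$ for $n\in\{1,2,3,4,5,7,8,11,12,13,14\}$;
- №2.$n$ for $n\in\{1,2,3,5,6,8,10,11,12,16,18\}$;
- №3.1, 3.2, 3.3, 3.4, 3.9, 4.1, 4.2, 7.1, 8.1, 9.1, 10.1.

The next two lemmas are instances of the classical method of small perturbations. Each produces a nonempty Euclidean open set of sections, so the section may also be taken general in the Zariski sense. Note that a section of the square of a real line bundle has a well-defined sign at each real point.

**Lemma 2.2.** *Let $Y\subset\mathbb P^N$ be a smooth nonlinear real variety with a real point, and let $M=\mathcal O_Y(1)$. There is $b\in H^0(Y,M^{2})$ with smooth zero divisor such that $\{b\ge0\}\subset Y(\mathbb R)$ is disconnected.*

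*Proof.* By Zariski density, there are distinct points $p,q\in Y(\mathbb R)$ spanning a line not contained in $Y$. Choose coordinates in which this line is $x_2=\dots=x_N=0$. Its intersection with $Y(\mathbb R)$ is finite, so it is covered by disjoint open subsets $U\ni p$ and $V\ni q$ of $Y(\mathbb R)$. For small $\varepsilon>0$, the form
$$b=\varepsilon(x_0^2+x_1^2)-x_2^2-\dots-x_N^2$$
is positive at $p$ and $q$, and negative on the compact set $Y(\mathbb R)\setminus(U\cup V)$. These conditions are open in $b$, so Bertini's theorem finishes the proof. ∎

**Lemma 2.3.** *Let $W$ be a real variety with at most finitely many singular points, $L$ a globally generated line bundle on $W$, and $0<c<\dim W$. Let $Z\subset W(\mathbb R)$ be the real zero set of some $s\in H^0(W,L)^c$. Suppose that $Z$ is the union of two disjoint closed sets, each containing a smooth point of $W$ at which $|L|$ defines an immersion. Then some element of $H^0(W,L)^c$ has a smooth zero scheme of codimension $c$ with disconnected real locus.*

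*Proof.* Call the two points $p$ and $q$, and cover $Z$ by disjoint open subsets $U\ni p$ and $V\ni q$ of $W(\mathbb R)$. By compactness, $s$ has an open neighbourhood $\Omega$ whose elements have all their real zeros in $U\cup V$.

The differentials at $p$ of the sections vanishing at $p$ fill $T_p^*W$. Vanishing at $q$ is one more linear condition, so it leaves a subspace of dimension at least $\dim W-1\ge c$. The same holds with $p$ and $q$ exchanged. Hence a general $c$-tuple vanishing at $p$ and $q$ has independent differentials at both points.

Since $s$ vanishes at $p$ and $q$, there is such a tuple $s'$ in $\Omega$. By the implicit function theorem, every tuple near $s'$ has real zeros in both $U$ and $V$. Apply Bertini's theorem. ∎

**Proposition 2.4.** *Every exceptional family contains a smooth real Fano threefold with disconnected real locus.*

*Proof.* **(a) Double covers.** For $Y$, $M$, $b$ as in Lemma 2.2, the double cover $w^2=b$ is smooth. Its real locus maps onto $\{b\ge0\}$, so it is disconnected. We use the following pairs, where $Y$ has a real point and $Q$ has signature $(3,2)$.

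| Family | $Y$ | $M$ |
|---|---|---|
| №1.12, №1.1 | $\mathbb P^3$ | $\mathcal O(2)$, $\mathcal O(3)$ |
| №1.14, №1.2 | $Q$ | $\mathcal O(1)$, $\mathcal O(2)$ |
| №1.3, №1.4, №1.5, №2.8 | $V_3$, $V_4$, $V_5$, $V_7$ | $-\frac12K_Y$ |
| №2.6 | a $(1,1)$-divisor in $\mathbb P^2\times\mathbb P^2$ | $-\frac12K_Y$ |
| №3.1 | $(\mathbb P^1)^3$ | $-\frac12K_Y$ |
| №2.18, №2.2 | $\mathbb P^1\times\mathbb P^2$ | $\mathcal O(1,1)$, $\mathcal O(1,2)$ |

The pair $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,1))$ gives a quartic del Pezzo surface with disconnected real locus. Blowing up at most three general real points and multiplying by $\mathbb P^1$ gives №7.1, 8.1, 9.1 and 10.1.

**(b) Conic bundles.** Apply Lemma 2.2 to $(\mathbb P^2,\mathcal O(2))$ or to $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,1))$. In the bundle of lines of $M\oplus M\oplus\mathcal O_Y$, consider the smooth threefold
$$X=\{x^2+y^2=bz^2\}.$$
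Its real locus again maps onto $\{b\ge0\}$.

Over $\mathbb C$ the equation becomes $uv=bz^2$. The morphism $[u:z]=[bz:v]$ presents $X_{\mathbb C}$ as the blow-up of the bundle of lines of $M\oplus\mathcal O_Y$ along $\{u=b=0\}$. Thus $X_{\mathbb C}$ is the blow-up of the cone over $(Y,M)$ at its vertex and along the curve $\{b=0\}\subset Y$. This is the description of №3.9 and of №4.2, respectively.

**(c) Zero loci.** We apply Lemma 2.3. In the first six cases $W$ is smooth and $L$ is very ample, so it suffices to make $Z$ disconnected. Let $\mathsf R$ denote Weil restriction from $\mathbb C$ to $\mathbb R$. The real points of $\mathsf R\mathbb P^n$ form $\mathbb P^n(\mathbb C)$, and the real sections of $\mathcal O(1,1)$ are the Hermitian forms.

- *Family №1.13.* On $\mathbb P^4$, take $x_0(x_0^2-x_1^2-\dots-x_4^2)$. Then $Z$ is the disjoint union of a hyperplane and a sphere.

- *Family №2.12.* On $\mathsf R\mathbb P^3$, take $|z_2|^2+|z_3|^2$ and the real and imaginary parts of $z_0\bar z_1$. Then $Z$ consists of two points.

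- *Family №4.1.* On $\mathsf R\mathbb P^1\times\mathsf R\mathbb P^1$, take $|z_0w_0|^2+|z_1w_1|^2$, of degree $(1,1,1,1)$. Then $Z$ consists of two points.

- *Family №3.3.* On $\mathsf R\mathbb P^1\times\mathbb P^2$, take $|z_0|^2(y_0^2+y_2^2)+|z_1|^2(y_1^2+y_2^2)$, of degree $(1,1,2)$. Then $Z$ consists of two points.

- *Family №1.7.* We need five hyperplane sections of $\mathrm{Gr}(2,6)$. Right multiplication by $j$ on $\mathbb C^6=\mathbb H^3$ induces real structures on $\Lambda^2\mathbb C^6$ and on the Grassmannian, whose real locus is then $\mathbb P^2(\mathbb H)$. Evaluation on $z\wedge zj$ identifies the real linear forms with the 15-dimensional space of quaternionic Hermitian forms. Take $|z_2|^2$ and the four components of $z_0\bar z_1$. Then $Z$ consists of two points.

- *Family №1.8.* We need three hyperplane sections of the Lagrangian Grassmannian $\mathrm{LGr}(3,6)\subset\mathbb P^{13}$. It has an open chart $[1:A:\operatorname{adj}A:\det A]$, with $A$ a symmetric $3\times3$ matrix. Take $s=(\operatorname{tr}A,\operatorname{tr}\operatorname{adj}A,0)$. Since $\operatorname{tr}(A^2)=(\operatorname{tr}A)^2-2\operatorname{tr}\operatorname{adj}A$, the only real zero in the chart is $A=0$. This point is therefore isolated in $Z$. Another point of $Z$ is $[0:0:0:1]$, the limit of $A=tI$ as $t\to\infty$.

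- *Family №1.11.* On $\mathbb P(1,1,1,2,3)$, take the sextic $w^2-z(z^2-r^2)$, where $r=x_0^2+x_1^2+x_2^2$. The conditions $z\le0$ and $z\ge r$ split $Z$ into disjoint closed sets. They contain $[1:0:0:0:0]$ and $[1:0:0:1:0]$, respectively, and $\mathcal O(6)$ embeds the chart $x_0\ne0$.

- *Family №3.2.* Let $W=\mathbb P(\mathcal O\oplus\mathcal O(-1,-1)^{\oplus2})$ over $\mathbb P^1_u\times\mathbb P^1_t$, with tautological bundle $\mathcal L$ and fibre coordinates $x,y,z$. We need a general section of $L=\mathcal L^2\otimes\mathcal O(2,3)$. The direct image of $L$ is $\mathcal O(2,3)\oplus\mathcal O(1,2)^{\oplus2}\oplus\mathcal O(0,1)^{\oplus3}$, so $L$ is globally generated and embeds $\{x\neq0\}$. Take
$$(u_0^2+u_1^2)(t_1-t_0)(t_1-2t_0)(t_1-3t_0)\,x^2+t_0y^2+t_1z^2.$$
This form is definite in $x,y,z$ when $t_1/t_0$ equals $3/2$ or $4$. Hence $Z$ splits according to the two complementary arcs of $\mathbb P^1_t(\mathbb R)$. Both parts contain points with $y=z=0$, over $t_1/t_0=1$ and $2$.

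**(d) Blow-ups.** The blow-up of a smooth real curve is surjective on real points, so it preserves disconnectedness. It remains to find real centres on the examples above.

- On the examples in №1.11, 1.12, 1.13 and 1.14, take the intersection of two general real members of $|-\frac12K|$. This gives №2.1, 2.3, 2.5 and 2.10.
- On the cubic threefold, one of the 27 lines of a smooth real hyperplane section is real. This gives №2.11.
- On the double cover $V_4\to Q$, the preimage of a general real line of $Q$ is a smooth conic. This gives №2.16.
- On the example in №2.18, take the fibre over a general real point of $\mathbb P^2$. This gives №3.4. ∎

**Remark 2.5.** The real ambient spaces for №2.12, 3.3 and 4.1 already appear in [FM25], as do the blow-ups for №2.10, 2.16 and 3.4. The equation for №3.2 is modelled on the diagonal quadric fibration used there.

## 3. Minimal and primitive real Fano threefolds

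Throughout this section, $X$ is a smooth real Fano threefold with a real point, and $K=K_X$. Curves and divisors lie on $X_{\mathbb C}$ unless called real, and a bar denotes complex conjugation. Since $X(\mathbb R)\neq\varnothing$, every invariant divisor class is defined over $\mathbb R$.

We call $X$ *minimal* if $\rho(X)=1$. We call it *primitive* if it is not the blow-up of a smooth real Fano threefold along a smooth real curve.

### 3.1. Minimal threefolds

**Theorem 3.1** (Prokhorov, Kuznetsov–Prokhorov). *Suppose that $X$ is minimal.*

1. *If $m>1$, then $X$ belongs to №2.6, 2.12, 2.21, 2.32, 3.1, 3.13, 3.27 or 4.1.*
2. *If $X$ belongs to №1.6, 1.10, 1.15, 1.16, 1.17, 2.21, 2.32, 3.13 or 3.27, then $X$ is rational.*
3. *If $X$ belongs to №1.9 and contains a real conic, then $X$ is rational.*

Part (1) is [P13, Theorem 1.2]. The other parts are contained in [KP23, Theorem 1.1] and [KP24, Theorem 1.2].

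**Corollary 3.2.** *If $X$ is minimal and its family is not exceptional, then $X$ is rational.*

*Proof.* Only №1.9 needs an argument. In this family nine conics pass through a general point [T89, Table 2.8.1]. Choose the point real. Conjugation then fixes one of the nine conics. ∎

### 3.2. Primitive threefolds

Call a prime divisor $D$ *negative* if it is isomorphic to a plane or to an irreducible quadric surface, and $-D|_D$ is ample. Effective Cartier divisors on such surfaces are nef. It follows that **distinct negative divisors are disjoint**. Indeed, a curve $C\subset D\cap D'$ would satisfy $D\cdot C<0$ when computed on $D$, and $D\cdot C\ge0$ when computed on $D'$.

We use three standard facts about a smooth complex Fano threefold.

**(M1)** A birational contraction of an extremal ray contracts a prime divisor $E$, which has negative degree on the ray. Either $E$ is a negative divisor, or the contraction is the blow-up of a smooth Fano threefold along a smooth curve. See [Mo82, Theorem 3.3] and [MM83, Proposition 4.5].

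**(M2)** If $m\ge3$, the threefold is the blow-up of a smooth Fano threefold along a smooth irreducible curve, unless it belongs to №3.1, 3.2, 3.27 or 3.31. See [MM81, MM83].

**(M3)** A contraction $f$ onto a surface $S$ with one-dimensional fibres is a conic bundle, and $S$ is smooth [An85, Theorem 3.1], [AW97, Theorem 4.1]. Moreover, $S$ is a del Pezzo surface, and the discriminant curve $\Delta$ satisfies
$$p_a(\Delta)=h+2+\rho(S)-m.$$
We have $m=\rho(S)+1$ if and only if every irreducible curve of $S$ has irreducible preimage. An irreducible curve with reducible preimage is a smooth connected component of $\Delta$. See [MM86, §4], summarized in [P13, Proposition 4.1.2].

The real Mori cone of $X$ is generated by the classes $\ell+\bar\ell$, where $\ell$ spans an extremal ray of $X_{\mathbb C}$. Each of its extremal rays $R$ has a contraction defined over $\mathbb R$, which contracts exactly the curves $C$ with $C+\bar C\in R$.

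**Lemma 3.3.** *Let the curve $\ell$ span a birational extremal ray of $X_{\mathbb C}$, with exceptional divisor $E$. If $E$ is not a negative divisor and $(E+\bar E)\cdot\ell<0$, then $X$ is not primitive.*

*Proof.* By (M1), we may take $\ell$ to be a fibre of the ruled surface $E$, so that $E\cdot\ell=-1$. The divisor $-K+E$ vanishes on these fibres and is positive on all other curves.

Suppose that $\bar E=E$. Then conjugation preserves the ruling. Otherwise $E\cong\mathbb P^1\times\mathbb P^1$ with normal bundle $\mathcal O(-1,-1)$, and $E$ would be negative.

Suppose that $\bar E\ne E$. Then $0\le\bar E\cdot\ell<1$, so $\bar E\cdot\ell=E\cdot\bar\ell=0$. A curve in $E\cap\bar E$ would therefore be a fibre of both rulings. This is impossible because $E\cdot\ell\ne E\cdot\bar\ell$. Hence $E$ and $\bar E$ are disjoint.

In either case let $B$ be the reduced divisor $E\cup\bar E$. The real divisor $-K+B$ is nef and vanishes exactly on the fibres of $B$. By the base point free theorem, it defines a real morphism $X\to Y$. Near each component of $B$, this morphism agrees with the corresponding complex blow-down. So $Y$ is smooth and $X$ is its blow-up along a smooth curve. Finally, $-K_Y$ pulls back to $-K+B$, so it is ample. ∎

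**Proposition 3.4.** *Suppose that $X$ is primitive, $\rho(X)\ge2$ and $m\le6$. Then there is a real conic bundle $f\colon X\to S$ with $S_{\mathbb C}\cong\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$.*

*Proof.* We first make two observations on the contraction $f$ of a real extremal ray $R=\mathbb R_{\ge0}(\ell+\bar\ell)$, where $\ell$ is extremal on $X_{\mathbb C}$.

*If $f$ is birational, it contracts a curve in a negative divisor.* The complex contraction of $\ell$ is birational too. Let $E$ be its exceptional divisor. Since $E+\bar E$ is $f$-exceptional, the negativity lemma gives $(E+\bar E)\cdot R<0$. By Lemma 3.3, $E$ is a negative divisor.

*If $f$ maps onto a surface, it is a conic bundle.* Suppose that a prime divisor $D$ is mapped to a point. Then $D+\bar D$ misses a general fibre, so it has degree zero on every contracted curve. But on a general very ample surface it cuts out a contracted curve, whose square is negative by the Hodge index theorem. This is a contradiction, so (M3) applies.

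It now suffices to find a real extremal contraction onto a surface $S$ such that $S_{\mathbb C}$ has no $(-1)$-curve.

*Case 1: there is a negative divisor $D$.* Choose a real extremal ray $R$ with $(D+\bar D)\cdot R>0$. By disjointness, $D+\bar D$ has nonpositive degree on every curve in a negative divisor. So the contraction of $R$ contracts no such curve. It is therefore not birational, and it is finite on $D$. Its target is thus a surface $S$ dominated by $D$. A $(-1)$-curve on $S_{\mathbb C}$ would pull back to an effective Cartier divisor of negative square on $D$, which is impossible.

*Case 2: there is no negative divisor.* Then every real extremal contraction is of fibre type. The product of two distinct ones is finite, so one of them maps onto a surface $S$. Every real effective divisor on $X$ is nonnegative on all real extremal rays, hence nef. By pullback, real effective divisors on $S$ are nef too. Consequently each $(-1)$-curve $\Gamma$ on $S_{\mathbb C}$ differs from $\bar\Gamma$ and meets it.

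Since $\rho(S_{\mathbb C})\le5$, the incidence graph of the $(-1)$-curves, if nonempty, is a point, a path on three vertices, a hexagon or the Petersen graph. We have just excluded a point. In the other cases some $\Gamma$ has a neighbour $\Gamma'\neq\bar\Gamma$. Then $\Gamma,\Gamma',\bar\Gamma',\bar\Gamma$ form a cycle of length four, and none of these graphs has one. ∎

### 3.3. Conic bundles

Assume now that $m+3h\le6$, and let $f\colon X\to S$ be a real conic bundle with $S_{\mathbb C}\cong\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. Since $S$ has a real point, it is $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$, or the quadric $\Sigma$ whose real locus is a sphere. Conjugation exchanges the two rulings of $\Sigma$.

**Lemma 3.5.** *If $\Delta=\varnothing$ or $m\ge\rho(S_{\mathbb C})+2$, then $X$ is rational.*

*Proof.* Suppose first that $\Delta\neq\varnothing$. By (M3), it has a smooth connected component $C$ with reducible preimage, and $p_a(\Delta)\le h$. If $C$ is ample, then $\Delta=C$. Otherwise $\Delta$ is a union of lines of one ruling. There are two possibilities.

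- If $S=\mathbb P^2$, then $h\le1$, so $\deg\Delta\le3$.
- If $S$ is a quadric, then $4\le m\le6$, $h=0$ and $p_a(\Delta)=4-m$. So $\Delta$ is irreducible of bidegree $(1,k)$, up to order, or it consists of at most three lines of one ruling. On $\Sigma$, symmetry forces bidegree $(1,1)$.

Consider the étale double cover of $\Delta_{\mathbb C}$ that parametrizes the components of the singular fibres. It is trivial over $C$ by the choice of $C$, and over any line because a line is simply connected.

Thus, whether or not $\Delta$ is empty, the Brauer class of the generic fibre is unramified on $S_{\mathbb C}$. Since $\operatorname{Br}(S_{\mathbb C})=0$, this class is split by $\sqrt{-1}$. It is therefore a quaternion class $(-1,g)$, and $X$ is birational to
$$x^2+y^2=g,\qquad g\in\mathbb R(S)^*.$$

Choose a real chart $\mathbb A^2\subset S$ whose complement contains no component of $\Delta$. In the three cases we remove a line, a line of each ruling, or a tangent plane section. After multiplying $g$ by a norm from $\mathbb C(S)$, we may assume that it is a squarefree polynomial whose real irreducible factors are absolutely irreducible.

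Suppose that $g$ has odd order along a geometrically irreducible real curve $\Gamma\subset S$. The residue of $(-1,g)$ along $\Gamma$ is then $-1$, which is not a square in $\mathbb R(\Gamma)$. Hence $\Gamma\subset\Delta$. It follows that $g$ divides the equation of $\Delta$, and that $g$ has even order along each real line at infinity. This gives $\deg g\le2$ in every case:

- On $\mathbb P^2$, the degree of $g$ is even and at most three.
- On $\mathbb P^1\times\mathbb P^1$, the degree of $g$ in each variable is even. So $g$ is constant or defines two lines of one ruling.
- On $\Sigma$, a plane section has degree at most two in the stereographic chart.

Thus $X$ is birational to a geometrically irreducible quadric with Zariski dense real points. Projection from a smooth real point shows that it is rational. ∎

**Lemma 3.6.** *If $\Delta\ne\varnothing$, $m=\rho(S_{\mathbb C})+1$ and $\rho(X)<m$, then $X$ is not primitive.*

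*Proof.* The space $\operatorname{Pic}(X_{\mathbb C})_{\mathbb Q}$ is spanned by $K$ and the classes pulled back from $S_{\mathbb C}$. Conjugation acts nontrivially on it, so $S=\Sigma$ and $m=3$. A basis is $K,F_1,F_2$, where $F_1$ and $F_2=\bar F_1$ are the pullbacks of the rulings.

The curve $\Delta$ has bidegree $(k,k)$ with $k\ge1$, and (M3) gives $(k-1)^2=h+1\le2$. Hence $k=2$ and $h=0$.

A general member $T$ of the pencil $|F_1|$ is thus a del Pezzo surface with a conic bundle having two singular fibres. It has degree six. Four of its six $(-1)$-curves are components of fibres. The other two are disjoint sections $e_1,e_2$, and
$$e_1+e_2\sim(-K-2F_2)|_T.$$
The curves $e_1$ and $e_2$ have the same numerical class on $X_{\mathbb C}$.

The face of the Mori cone of $X_{\mathbb C}$ on which $F_1$ vanishes is two-dimensional. One edge is spanned by the fibres of $f$. Let $R$ be the other edge.

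We claim that $T$ contains a curve of $R$. This is clear if $R$ is of fibre type. Otherwise its exceptional divisor has negative degree on $R$, so it is not proportional to $F_1$. All members of $|F_1|$ are irreducible by (M3), so this divisor lies in none of them and meets $T$. A curve of $R$ that meets $T$ lies in $T$, which proves the claim.

Any such curve is numerically a nonnegative combination of the six $(-1)$-curves of $T$. By extremality only $e_1$ and $e_2$ can occur, so the curve is $e_1$ or $e_2$. Therefore $R$ is birational, and its exceptional divisor $E$ satisfies $E|_T=e_1+e_2$. Hence
$$E\equiv-K-2F_2+cF_1\qquad\text{for some }c\in\mathbb Q.$$

If $E$ is a negative divisor, it is a smooth quadric, because it maps onto $\mathbb P^1$. If not, (M1) shows that it is a $\mathbb P^1$-bundle over a curve of genus at most $h=0$. In both cases $K_E^2=8$. Since $-K\cdot F_1\cdot F_2=2$, adjunction gives
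$$8=(cF_1-2F_2)^2\cdot E=-8c,$$
so $c=-1$. Using $K^2\cdot F_2=6$, we obtain
$$E^2\cdot F_2=6-4>0,\qquad \bar E\cdot e_1=(-K-2F_1-F_2)\cdot e_1=1-0-1=0.$$
The first relation shows that $-E|_E$ is not ample. The second gives $(E+\bar E)\cdot e_1<0$. Now apply Lemma 3.3. ∎

## 4. Connected components and the rationality criterion

### 4.1. The invariant $s_X$ and the criterion

**Definition 4.1** ([FM25]). For a smooth real variety $X$, let $s_X$ be the largest number of connected components of $X'(\mathbb R)$, where $X'$ ranges over the smooth real varieties with $X'_{\mathbb C}$ deformation equivalent to $X_{\mathbb C}$.

**Theorem 4.2.** *A smooth real Fano threefold $X$ with $X(\mathbb R)\ne\varnothing$ and $s_X=1$ is rational.*

### 4.2. The proof of Theorem 4.2

We read two facts from the column $h^{1,2}$ of the classification tables (see Section 5). The exceptional families with $m\le3$ have $h\ge2$, and №4.1 and №4.2 have $h=1$. The nonexceptional families with $m\ge3$ have $m\le6$ and $h=0$, except for №3.6, 3.7, 3.11 and 3.14, where $h=1$. Therefore:

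$(*)$ *A family with $m+3h\le6$ is not exceptional. The converse holds when $m\ge3$.*

**Proposition 4.3.** *Let $X$ be a smooth real Fano threefold with a real point. If its family is not exceptional, then $X$ is rational.*

*Proof.* We use induction on $m$. By Corollary 3.2, we may assume that $\rho(X)\ge2$.

If $\rho(X)=m$, all divisor classes and all contractions of $X_{\mathbb C}$ are defined over $\mathbb R$. In that case $X$ is rational in each of the following situations.

1. $X_{\mathbb C}$ is a blow-up of $\mathbb P^3$, $Q$ or $V_5$. The real target has a real point, so it is rational by Theorem 3.1.
2. $X_{\mathbb C}$ is the projectivization of a rank two bundle on $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. The real base is rational, and the generic fibre is a conic with a divisor of degree one.

*The case $m=2$.* Here $\rho(X)=m$. The families №2.24, 2.32, 2.34, 2.35 and 2.36 are as in (2). The tables describe all other nonexceptional families as in (1), except №2.19. That family is the blow-up of $V_4$ along a line, and projection from the line presents it as a blow-up of $\mathbb P^3$.

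*The case $m\ge3$.* By $(*)$, we have $m+3h\le6$. Suppose that $X$ is the blow-up of a smooth real Fano threefold $Y$ along a smooth curve. Then $Y$ has a real point, $\rho(Y_{\mathbb C})<m$ and $h^{1,2}(Y_{\mathbb C})\le h$. By $(*)$ and induction, $Y$ is rational. We may therefore assume that $X$ is primitive.

If $\rho(X)=m$, every complex blow-down descends to $\mathbb R$. By (M2), $X$ then belongs to №3.27 or №3.31, and (2) applies.

If $\rho(X)<m$, take the conic bundle given by Proposition 3.4. Since $X$ is primitive, Lemma 3.6 shows that $\Delta=\varnothing$ or $m\ge\rho(S_{\mathbb C})+2$. By Lemma 3.5, $X$ is rational. ∎

*Proof of Theorem 4.2.* Members of one family are deformation equivalent over $\mathbb C$. If $s_X=1$, Proposition 2.4 shows that the family of $X$ is not exceptional. Proposition 4.3 then applies. ∎

### 4.3. Final remarks

**Remark 4.4.** Propositions 4.11 and 4.13 of [FM25] state that members of №3.9 and №4.2 with a real point are rational. The threefolds in part (b) of the proof of Proposition 2.4 are counterexamples. On them, conjugation exchanges the two divisors over $\{b=0\}$, so the blow-down to the cone is not defined over $\mathbb R$. The statement of the criterion is unaffected, since $s_X\ge2$ in both families.

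**Remark 4.5.** Propositions 2.4 and 4.3 show that the following conditions on a family are equivalent: it is not exceptional; none of its real members has disconnected real locus; all its real members with a real point are rational. Exactly 72 families satisfy them.

## 5. Recap table

The table lists the exceptional families according to the part of the proof of Proposition 2.4 that gives a disconnected member. The value of $h^{1,2}$ is in parentheses.

| Construction | $m=1$ | $m=2$ | $m\ge3$ |
|---|---|---|---|
| (a) Double covers | 1.1 (52), 1.2 (30), 1.3 (20), 1.4 (14), 1.5 (10), 1.12 (10), 1.14 (2) | 2.2 (20), 2.6 (9), 2.8 (9), 2.18 (2) | 3.1 (8) |
| (a) Products | | | 7.1, 8.1, 9.1, 10.1 (all 0) |
| (b) Conic bundles | | | 3.9 (3), 4.2 (1) |
| (c) Zero loci | 1.7 (5), 1.8 (3), 1.11 (21), 1.13 (5) | 2.12 (3) | 3.2 (3), 3.3 (3), 4.1 (1) |
| (d) Blow-ups | | 2.1 (22), 2.3 (11), 2.5 (6), 2.10 (3), 2.11 (5), 2.16 (2) | 3.4 (2) |
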